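\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Tt}{\mathbb T^2}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Optimal Brownian approximation of a kinetic process]{Optimal Brownian approximation of a kinetic process under an anomalous scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y(t)$ be the position of the particle described by the two-dimensional linear phonon Boltzmann equation. Basile proved that $(N\ln N)^{-1/2}Y(Nt)$ converges in distribution to a Brownian motion. We determine the exact error in this invariance principle. For every initial law with no atom at the zero mode, and for all $x$ up to the ballistic scale, we find an asymptotic equivalent of the least probability, over all couplings, that the two paths separate by more than $x$. For initial laws with bounded density, the Prokhorov distance on path space is then equivalent to $(32\pi\ln N)^{-1/3}$ and the Wasserstein distance of order one to $(32\ln N)^{-1/2}$, while that of order two tends to $(8\pi)^{-1/2}$. We also show that the rescaled solution of the Boltzmann equation converges strongly for every initial datum in $L^2$, and we identify the leading correction, which is of order $\ln\ln N/\ln N$.
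\end{abstract}

\maketitle

\section{Introduction}

In a crystal whose dynamics conserves momentum, long waves are seldom scattered and carry energy over large distances. Basile, Olla and Spohn \cite{BOS} derived from a harmonic lattice with weak conservative noise a linear Boltzmann equation which displays this effect. A phonon with small wave number $k$ has speed close to one and collision rate of order $|k|^2$, so its position $Y(t)$ is a sum of free flights with heavy tails. In dimension one the scaling limit is a stable process \cite{JKO}, \cite{BB}.

Dimension two is critical: flights longer than $x$ occur at a rate $\kappa x^{-2}$, and the variance diverges logarithmically. Basile \cite{Ba} proved that $(N\ln N)^{-1/2}Y(N\cdot)$ converges in distribution to a Brownian motion. She deduced that the rescaled solution of the Boltzmann equation converges weakly in $L^2$ to a solution of the heat equation, under an additional integrability condition on the Fourier transform of the datum. Neither result comes with a rate.

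Several related problems have been studied. Analytic proofs of anomalous diffusion limits are given in \cite{MMM} and, for degenerate collision rates, in \cite{BMP}. For the one-dimensional phonon equation, rates were obtained in \cite{KS}. Bouin and Mouhot \cite{BM} treat heavy-tailed equilibria; in the critical case they obtain a logarithmic upper bound, in a negative Sobolev norm and for well-prepared data. Ca\~nizo, Mischler and Tassi \cite{CMT} prove rates in $L^p$ for BGK and Fokker--Planck operators, and leave the critical tail for future work. On the probabilistic side, Li \cite{Li} bounds the error at a fixed time in the superdiffusive central limit theorem of Marklof and T\'oth \cite{MT}. Upper and lower bounds on Wasserstein distances between paths, for L\'evy processes at small times, are proved in \cite{GKM}. We know of no earlier rate for the invariance principle of \cite{Ba}, and of no sharp constant on path space for a limit with this normalization.

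Here we solve asymptotically the problem of coupling $Y$ with a Brownian motion. The mechanism is as follows. A Brownian path is too slow to follow a long flight, so it misses one of the endpoints by at least half the length. This obstruction is classical in strong approximation, see \cite{KMT}. We show that on the scale $\sqrt N$ it is the only one. The Brownian path can be sent ahead to the midpoint of each long flight, and its law can be restored afterwards at a negligible cost. For longer and rarer flights, this works only while the required Brownian excursion is more probable than the flight itself. The result is a transition at the scale $(N\ln N\ln\ln N)^{1/2}$, across which the optimal constant changes by a factor four. Theorem \ref{theo:main} covers all these regimes with one formula.

The short flights are handled by the strong approximation theorem of G\"otze and Zaitsev \cite{GZ}, which extends a theorem of Sakhanenko to several dimensions. The long ones are absorbed by means of Talagrand's transportation inequality \cite{Ta} and the Gaussian isoperimetric inequality \cite{Bo}. We use the explicit form of the scattering kernel, and do not treat more general ones.

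Finally we return to the Boltzmann equation. After subtracting the phonons which have never collided, we prove an expansion of the solution in operator norm on $L^2$. This removes the additional hypothesis of \cite{Ba}, makes the convergence strong, and gives its exact rate. For low frequencies we test against an approximate eigenfunction, in the spirit of \cite{MMM} and \cite{BM}. For high frequencies we use a mixed term of the kind familiar from hypocoercivity \cite{DMS}.

\section{The model}

Let $\Tt$ be the unit torus and $w_\al(k)=\sin^2(\pi k_\al)$, $\al=1,2$. As in \cite{Ba}, the equation is
\begin{equation}\label{Be}
\partial_t u_\al+v(k)\cdot\nabla_r u_\al=\int_{\Tt}R(k,k')\,[u_{3-\al}(t,r,k')-u_\al(t,r,k)]\,dk',
\end{equation}
where $r\in\R^2$ and
\[
v_\al(k)=\frac{\sin(\pi k_\al)\cos(\pi k_\al)}{\sqrt{w_1(k)+w_2(k)}},\qquad
R(k,k')=16\sum_{\al=1}^2w_\al(k)w_\al(k').
\]
The collision rate is $\Phi=8(w_1+w_2)$. The jump kernel $P(k,dk')=\Phi(k)^{-1}R(k,k')dk'$ is reversible with respect to $\nu(dk)=\frac18\Phi(k)dk$. Since $|v|^2=1-(w_1^2+w_2^2)/(w_1+w_2)$,
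\begin{equation}\label{speed}
0\le 1-|v|\le 1-|v|^2\le\Phi/8 .
\end{equation}

Let $(X_i)_{i\ge0}$ be the Markov chain with kernel $P$ and initial law $\mu$. Our standing assumption is that of \cite{Ba}, namely $\mu(\{0\})=0$. Let $(e_i)$ be independent exponential variables of mean one, independent of the chain. The wave number $K(t)$ takes successively the values $X_i$, for durations $\tau_i=e_i/\Phi(X_i)$. We call these periods \emph{flights}. The position and the tail of the first flight are
\[
Y(t)=\int_0^tv(K(s))\,ds,\qquad G(x)=\Pro[\tau_0>x]=\int_{\Tt}e^{-x\Phi}\,d\mu .
\]
Note that $G(x)\to0$ as $x\to\infty$. By \eqref{speed}, the duration of any part of flight $i$ exceeds its length by at most $e_i/8$.

The chain regenerates. Put $\nu_\al(dk)=2w_\al(k)dk$. For $i\ge1$, we can sample $X_i$ by choosing a label $A_i=\al$ with probability $w_\al/(w_1+w_2)$, evaluated at $X_{i-1}$, and then drawing $X_i$ from $\nu_{A_i}$. The labels form a two-state Markov chain whose transition matrix is symmetric with positive entries. We start a new \emph{cycle} at each $i\ge1$ with $A_i=A_1$. Given $(X_0,e_0,A_1)$, the cycles are i.i.d., and their law depends only on $A_1$. The two possible laws are exchanged by swapping the coordinates, so durations and lengths have the same law in both cases.

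For a cycle, let $D$ be its duration and $\xi$ its displacement. Its \emph{main flight} is the one of largest duration. We denote this duration by $\tau^*$ and the displacement of the main flight by $z$, and we put $D'=D-|z|$. The variables of the $j$-th cycle carry the index $j$. This cycle ends at time $T_j=\tau_0+D_1+\dots+D_j$.

\section{Main results}

Set
\[
\kappa=\frac1{8\pi},\qquad \sigma^2=\frac\kappa2=\frac1{16\pi}.
\]
The value $1/(128\pi)$ printed in \cite{Ba} is the variance per collision. With the kernel above the mean time between collisions is $\int\Phi^{-1}d\nu=1/8$, rather than $1$, so the variance per unit time is our $\sigma^2$.

Let $N$ be a large real number and $\|f\|=\sup_{0\le t\le N}|f(t)|$. By a \emph{coupling} we mean a joint construction of $Y$ and of a planar Brownian motion $W$ with covariance $(\sigma^2t\ln N)I$. The rescaled processes
\[
Y_N(t)=\frac{Y(Nt)}{\sqrt{N\ln N}},\qquad \bar W_\sigma(t)=\frac{W(Nt)}{\sqrt{N\ln N}},\qquad 0\le t\le1,
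\]
are those of the invariance principle of \cite{Ba}. We write $a\sim b$ when $a/b\to1$.

The first theorem identifies the typical error of an optimal coupling. Let $M_N$ be the largest distance travelled without a collision during $[0,N]$.

\begin{theorem}\label{theo:half}
For every $y>0$, $\Pro[M_N\le y\sqrt N]\to e^{-\kappa/y^2}$. Let
\[
\Delta_N=N^{-1/2}\big(\|Y-W\|-\tfrac12M_N\big).
\]
For every choice of couplings, the negative part of $\Delta_N$ tends to zero in probability. There are couplings for which $\Delta_N\to0$ in probability. If $G(x)=O(1/x)$, they can be chosen so that $\Delta_N\to0$ in $L^q$ for all $1\le q<2$.
\end{theorem}

Our main result concerns the best possible error probability
\[
\rho_N(x)=\inf\Pro\big[\|Y-W\|>x\big],
\]
where the infimum is over all couplings. Define
\begin{equation}\label{def:Lambda}
\ell_N=\sigma\sqrt{2N\ln N\ln\ln N},\qquad
\Lambda_N(x)=\kappa N\int_0^{1-x/N}\frac{ds}{\big(x+\min\{x,\ell_N\sqrt s\}\big)^2}.
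\end{equation}

\begin{theorem}\label{theo:main}
Let $\mu(\{0\})=0$ and $\zeta_0<1$. As $N\to\infty$, uniformly in $0<x\le\zeta_0N$,
\begin{equation}\label{main}
\rho_N(x)\sim1-\big(1-G(x)\big)e^{-\Lambda_N(x)} .
\end{equation}
\end{theorem}

Observe that $\Lambda_N(x)\sim\kappa N/(4x^2)$ if $x/\ell_N\to0$, whereas $\Lambda_N(x)\sim\kappa(N-x)/x^2$ if $x/\ell_N\to\infty$. The invariance principle \cite[Theorem 3.2]{Ba} is equivalent to the statement that $\rho_N(y\sqrt{N\ln N})\to0$ for each $y>0$; a time horizon $\mathcal T$ is obtained by replacing $N$ with $N\mathcal T$.

Let $d_P$ and $\cW_q$ be the Prokhorov and Wasserstein distances between laws on $C([0,1],\R^2)$, with the uniform norm.

\begin{corollary}\label{cor}
Assume $G(x)=O(1/x)$, as is the case if $\mu$ has a bounded density or is a point mass. Then
\begin{align}
d_P(Y_N,\bar W_\sigma)&\sim(32\pi\ln N)^{-1/3},\label{dP}\\
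\cW_q(Y_N,\bar W_\sigma)&\sim\Gamma(1-q/2)^{1/q}\,(32\pi\ln N)^{-1/2},\qquad1\le q<2,\label{Wq}\\
\cW_2(Y_N,\bar W_\sigma)&\to(8\pi)^{-1/2},\label{W2}
\end{align}
and $\cW_q(Y_N,\bar W_\sigma)\to\infty$ for $q>2$.
\end{corollary}

We turn to the Boltzmann equation. Equip $\{1,2\}\times\Tt$ with the uniform probability and denote the mean by $\langle\cdot\rangle$. Given $u_0\in L^2(\R^2\times\{1,2\}\times\Tt)$, let $u$ solve \eqref{Be} with datum $u_0(r/\sqrt{N\ln N},k)$, and put $u^N(t,r,k)=u(Nt,\sqrt{N\ln N}\,r,k)$. The contribution of the phonons which have not yet collided is
\[
u^N_{\rm free}(t,r,k)=e^{-Nt\Phi(k)}\,u_0\big(r-t\sqrt{N/\ln N}\,v(k),k\big).
\]
Let $\bar u$ solve $\partial_t\bar u=\frac12\sigma^2\Delta\bar u$ with $\bar u(0)=\langle u_0\rangle$.

\begin{theorem}\label{theo:pde}
For $0<t_0<t_1$ there is a constant $C$ such that, for all $u_0\in L^2$, all $t\in[t_0,t_1]$ and all large $N$,
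\begin{equation}\label{expansion}
\Big\|u^N(t)-u^N_{\rm free}(t)-\bar u(t)-\frac{\ln\ln N}{\ln N}\,t\,\partial_t\bar u(t)\Big\|_2\le\frac C{\ln N}\|u_0\|_2 .
\end{equation}
In particular $u^N(t)\to\bar u(t)$ strongly in $L^2$, for every $u_0\in L^2$ and $t>0$.
\end{theorem}

If $k\mapsto\|u_0(\cdot,k)\|_2$ belongs to $L^q$ for some $q>2$, H\"older's inequality shows that $\|u^N_{\rm free}(t)\|_2$ is bounded by a negative power of $N$. If moreover $\langle u_0\rangle\ne0$, we get the exact rate
\[
\|u^N(t)-\bar u(t)\|_2\sim\frac{\ln\ln N}{\ln N}\,\|t\,\partial_t\bar u(t)\|_2 .
\]

\section{Structure of the proof}

In this section we deduce the theorems from four auxiliary statements, which are proved in Section \ref{sec:det}. The positive constants $c,C$ do not depend on $N$ and may change from line to line.

\subsection{Short and long cycles}

\begin{lemma}\label{lemma:cycle}
Under either cycle law, $\E D=1/4$ and, as $b\to\infty$,
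\begin{itemize}
\item[(a)] $\Pro[\tau^*>b]\sim\Pro[|z|>b]\sim\kappa/(4b^2)$;
\item[(b)] $\E[D';\tau^*>b]\le Cb^{-2}$;
\item[(c)] $\E[D^3;\tau^*\le b]\le Cb$ and $\Pro[D>b]\le Cb^{-2}$;
\item[(d)] $\E[\xi;\tau^*\le b]=0$ and $\E[\xi\otimes\xi;\tau^*\le b]=\frac\kappa4(\ln b)I+O(1)$.
\end{itemize}
\end{lemma}

Put $n=\lceil8N\rceil$ and $V=\max_{j\le n}|T_j-\tau_0-j/4|$. By (c), $\E D^{3/2}<\infty$. The inequalities of von Bahr--Esseen and Doob, and Chernoff's bound for sums of nonnegative variables, give
\begin{equation}\label{clock}
\E V^{3/2}\le CN,\qquad \Pro[T_n<N]\le e^{-cN}.
\end{equation}
Given a level $b$, let $\cJ=\{j\le n:\tau_j^*>b\}$ be the set of \emph{long} cycles. Let $\chi_j(t)\in[0,1]$ be the fraction of the main flight of cycle $j$ completed at time $t$. Define
\[
Y^0(t)=v(X_0)\min\{t,\tau_0\},\qquad J(t)=\sum_{j\in\cJ}z_j\chi_j(t),\qquad U'=\sum_{j\in\cJ}D_j' .
\]
By (b), $\E U'\le CN/b^2$.

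Below, $B$ is a Brownian motion on $[0,3N]$ with the same covariance as $W$. We write $\omega_f(y)=\sup_{|t-s|\le y}|f(t)-f(s)|$, where $s,t$ range over the domain of $f$. The reflection principle yields
\begin{equation}\label{modulus}
\Pro[\omega_B(y)>a]\le C(1+N/y)\exp\Big(-\frac{ca^2}{y\ln N}\Big).
\end{equation}

\begin{proposition}\label{prop:dec}
Let $\sqrt N/\ln N\le b\le N$. One can construct $Y$, $B$ and a variable $U\ge0$ with $\E U^3\le CNb$ such that the following holds. The process $B$ is independent of the family formed by $X_0$, $e_0$, $\cJ$ and the long cycles, and on $\{T_n\ge N\}$
\begin{equation}\label{dec}
\|Y-Y^0-J-B\|\le U+U'+\omega_B(\tau_0+V+1).
\end{equation}
\end{proposition}

We shall replace $J$ by a regular path $h$ and absorb $h$ into $B$. Let
\[
|h|_{\mathcal H}^2=\frac1{\sigma^2\ln N}\int_0^{3N}|\dot h(t)|^2dt
\]
be the Cameron--Martin norm. Let $\cN$ and $\varphi$ be the standard normal distribution function and density. For a set $A\subset C([0,N],\R^2)$, let $A^y$ be its closed $y$-neighbourhood.

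\begin{lemma}\label{lemma:gauss}
{\rm(a)} Let $g$ be standard normal, $\epsilon$ an independent fair sign, and $a\ge0$. There is a function $g'$ of $g+\epsilon a$ which is standard normal and satisfies $\E(g'-g-\epsilon a)^2\le a^4$.

{\rm(b)} Let $h$ be a random path independent of $B$, with $h(0)=0$, $|h|_{\mathcal H}\le H$ and $\Pro[h\ne0]\le\vartheta$. For every closed set $A$,
\[
\Pro[B+h\in A]\le\Pro[B\in A]+\vartheta H .
\]
If $y,L>0$ satisfy $\vartheta\le\min\{1,y/(\sigma\sqrt{N\ln N})\}\,\varphi(H+L+1)$, then also
\[
\Pro[B+h\in A]\le\Pro[B\in A^y]+\vartheta\,\cN(-L).
\]
\end{lemma}

\subsection{Proof of Theorem \ref{theo:half}}

For any $\delta\in(0,1)$, the law of large numbers gives, with probability tending to one,
\[
\max_{j\le4(1-\delta)N}|z_j|\le M_N\le\max\Big\{\tau_0,\max_{j\le4(1+\delta)N}\tau_j^*\Big\}.
\]
The limit law of $M_N/\sqrt N$ thus follows from Lemma \ref{lemma:cycle}(a). With probability tending to one, every flight which meets $[0,N]$ lasts at most $N^{3/4}$. On this event, looking at the two endpoints of the segment of length $M_N$, we find in any coupling
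\[
2\|Y-W\|\ge M_N-\omega_W(N^{3/4}).
\]
By \eqref{modulus}, this proves the assertion on the negative part.

To construct the couplings, fix $\theta,\eta\in(0,1/8)$ and apply Proposition \ref{prop:dec} with $b=\theta\sqrt N$. Let $\mathcal S$ be the event that the points $0$, $N$ and $j/4$, $j\in\cJ$, have mutual distances larger than $4\eta N$, and that $|z_j|\le\sqrt N/\eta$ for all $j\in\cJ$. Indices belong to $\cJ$ independently, with probability at most $C/(\theta^2N)$. Hence $\Pro[\mathcal S^c]\le C_\theta\eta+o(1)$. Put $\cJ'=\{j\in\cJ:j<4N\}$ on $\mathcal S$, and $\cJ'=\emptyset$ otherwise.

Let $\phi$ be the continuous function equal to $0$ on $(-\infty,-2]$, to $1/2$ on $[-1,1]$ and to $1$ on $[2,\infty)$, and linear on the two remaining intervals. Set
\[
h=\sum_{j\in\cJ'}h_j,\qquad h_j(t)=z_j\,\phi\Big(\frac{t-j/4}{\eta N}\Big).
\]
Suppose that $\mathcal S$ occurs and that $\tau_0+V+1\le N^{3/4}$. For large $N$, cycle $j$ then takes place within $[j/4-\eta N,j/4+\eta N]$. The cycles of $\cJ'$ are completed before time $N$, and the other long cycles start after it. The functions $z_j\chi_j-h_j$, $j\in\cJ'$, have disjoint supports and are bounded by $|z_j|/2$. Therefore
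\begin{equation}\label{half}
\|J-h\|\le M_N/2 .
\end{equation}

We now correct the law of $B+h$. Condition on $\cJ$ and on the pairs $\{z_j,-z_j\}$, $j\in\cJ$. Changing any one $X_i$, $i\ge1$, into $-X_i$ preserves the law of the chain. Hence $h_j=\epsilon_ja_jf_j$, where the $\epsilon_j$ are independent fair signs, independent of $B$, the $f_j$ are fixed and orthonormal in $\mathcal H$, and
\[
a_j=\frac{|z_j|}{\sigma\sqrt{2\eta N\ln N}},\qquad\|f_j\|=\frac{|z_j|}{a_j}.
\]
Write $B=B^\perp+\sum_{j\in\cJ'}g_jf_j$, where the $g_j$ are independent standard normal variables, independent of $B^\perp$. Apply Lemma \ref{lemma:gauss}(a) to each $g_j+\epsilon_ja_j$, and define
\[
W=B^\perp+\sum_{j\in\cJ'}g_j'f_j .
\]
This process has the law of $B$, conditionally and hence unconditionally. The conditional $L^2$ norm of $\|W-B-h\|$ is at most $\sum_{j\in\cJ'}a_j|z_j|$. Since $|\cJ'|\le1/\eta$,
\begin{equation}\label{repair}
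\E\|W-B-h\|^2\le C_\eta N/\ln N .
\end{equation}
We combine \eqref{clock}--\eqref{repair}. Outside an event of probability $C_\theta\eta+o(1)$,
\begin{equation}\label{almost}
\Delta_N\le U/\sqrt N+\eta,\qquad\text{and}\qquad\E(U/\sqrt N)^3\le C\theta .
\end{equation}
Let $N\to\infty$, then $\eta\to0$, then $\theta\to0$. A diagonal choice of the parameters gives $\Delta_N\to0$ in probability.

Assume finally $G(x)=O(1/x)$, and let $1\le q<2$. We have $M_N\le N$ and
\begin{equation}\label{tailM}
\Pro[M_N>y]\le G(y)+n\Pro[\tau^*>y]+e^{-cN}\le CN/y^2,\qquad 1\le y\le N .
\end{equation}
Thus $(M_N/\sqrt N)^q$ is uniformly integrable, which takes care of the negative part of $\Delta_N$. On $\{T_n\ge N\}$,
\[
\|Y-W\|\le\min\{\tau_0,N\}+2\sum_{j\in\cJ}D_j+U+\omega_B(\tau_0+V+1)+\|W-B-h\| .
\]
The first term has second moment $O(N)$. For the second term, Lemma \ref{lemma:cycle}(a),(c) gives $\E[D^q\mid\tau^*>b]\le C_qb^q$, and $\E|\cJ|^2\le C_\theta$. The fourth term is $o(\sqrt N)$ in $L^2$, by \eqref{modulus}, the Cauchy--Schwarz inequality and the bound $\Pro[\tau_0+V+1>N^{3/4}]\le CN^{-1/8}$. The event $\{T_n<N\}$ is negligible, because $\|Y\|\le N$. So $\limsup_N\E|\Delta_N|^q\le C_{\theta,q}$ for every $q<2$, with a constant independent of $\eta$. We use H\"older's inequality, with an exponent between $q$ and $2$, on the exceptional event in \eqref{almost}. It gives
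\[
\limsup_N\|\Delta_N^+\|_{L^q}\le C\theta^{1/3}+C_{\theta,q}\,\eta^{c_q},\qquad c_q>0 .
\]
A diagonal choice, in which also $q\uparrow2$, ends the proof.\qed

\subsection{Proof of Theorem \ref{theo:main}}

It suffices to prove \eqref{main} along sequences $x=x_N\le\zeta_0N$, and we may pass to subsequences. If $x/\sqrt N\to y\in(0,\infty)$, both sides tend to $1-e^{-\kappa/(4y^2)}$, by Theorem \ref{theo:half}. If $x/\sqrt N\to0$, both sides tend to one, since $\rho_N$ is nonincreasing. So we assume that
\[
\ve:=N/x^2\to0,\qquad x/N\to\zeta\in[0,1),
\]
and that $\bar x:=x/\sqrt{N\ln N}$ either tends to zero or is bounded away from zero. Then $c\ve\le\Lambda_N(x)\le C\ve$, and we have to show that $\rho_N(x)\sim F(x)$, where $F=G+\Lambda_N$. Put
\[
\beta=(\ln(1/\ve))^{-2},\qquad \psi(s)=x+\min\{x,\ell_N\sqrt s\},\qquad s_j=\frac j{4N}.
\]
Note that $\beta\to0$ and $\beta\ge(\ln N)^{-2}$.

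By Jensen's inequality, $G(\gamma x)\le G(x)^\gamma$ for $0<\gamma\le1$, and the reverse inequality holds for $\gamma\ge1$. So $G(\gamma x)$ lies between $G(x)$ and $G(x)^\gamma$. Take $\gamma=1+O(\beta)$ and recall that $\ve^\beta\to1$. If $G(x)\ge\ve^2$, these two numbers are equivalent. Otherwise both are $o(\ve)$. Hence
\begin{equation}\label{stable}
F\big((1+O(\beta))x\big)\sim F(x).
\end{equation}

\emph{Step 1: a good event.} Fix a small $\delta>0$. Apply Proposition \ref{prop:dec} with $b=\beta^4x$, which lies between $\sqrt N$ and $x/4$ for large $N$. Let $\Omega_N$ be the event that
\begin{itemize}
\item[(i)] $T_n\ge N$, $|\cJ|\le1$, $U+U'\le\beta x$, $V\le x^{3/2}$, $\omega_B(2x^{3/2})\le\beta x$ and $e_0\le\beta x$;
\item[(ii)] whenever $j\le n$ and $|z_j|>x/4$, we have $\tau_0\le\beta x$, $|T_{j-1}-s_jN|\le\delta^2N/2$ and $\|B\|\le\delta^2\ell_N$.
\end{itemize}
We claim that $\Pro[\Omega_N^c]=o(\ve)$. For (i),
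\begin{align*}
\Pro[|\cJ|\ge2]&\le C\ve^2\beta^{-16},&\Pro[U>\beta x/2]&\le C\beta\ve,\\
\Pro[U'>\beta x/2]&\le C\ve\beta^{-9}/x,&\Pro[V>x^{3/2}]&\le C\ve x^{-1/4}.
\end{align*}
The other three conditions in (i) fail with probability smaller than any power of $N$, while $\ve\ge1/N$. For (ii), we have $\sum_{j\le n}\Pro[|z_j|>x/4]\le C\ve$. Each of the three conclusions is independent of $\{|z_j|>x/4\}$, and fails with probability $o(1)$ uniformly in $j$. This proves the claim.

On $\Omega_N\cap\{\tau_0\le x\}$, inequality \eqref{dec} gives
\begin{equation}\label{dec2}
\|Y-Y^0-J-B\|\le2\beta x .
\end{equation}
Suppose that $\Omega_N$ occurs and $|z_j|>x/4$. Then $\cJ=\{j\}$ and $D_j'\le\beta x$. The main flight of this cycle therefore starts at a time $t_j$ with
\begin{equation}\label{start}
|t_j-s_jN|\le\delta^2N,
\end{equation}
and its duration exceeds its length by at most $\beta x$.

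\emph{Step 2: the upper bound.} If $\cJ=\{j\}$, $s_j\ge\delta$ and
\[
0<|z_j|-x\le\min\{x,(1-\delta)\ell_N\sqrt{s_j}\},
\]
we set
\[
h(t)=(|z_j|-x)\,\frac{z_j}{|z_j|}\,\min\Big\{1,\frac t{(1-\delta)s_jN}\Big\}.
\]
In all other cases $h=0$. The path $h$ is independent of $B$, and
\[
\Pro[h\ne0]\le\vartheta:=C\ve,\qquad |h|_{\mathcal H}^2\le H^2:=\min\{2(1-\delta)\ln\ln N,\ C_\delta\bar x^2\}.
\]
We claim that, uniformly over closed sets $A$,
\begin{equation}\label{absorb}
\Pro[B+h\in A]\le\Pro[B\in A^{\beta x}]+o(\ve).
\end{equation}
If $\bar x\to0$, then $H\to0$ and this is the first bound in Lemma \ref{lemma:gauss}(b). Suppose that $\bar x$ is bounded away from zero. Since $1/\ve=\bar x^2\ln N$, for each fixed $L$ and large $N$ we have
\[
\vartheta\le\frac C{\ln N},\qquad\beta\bar x\ge\frac c{(\ln\ln N)^2},\qquad\varphi(H+L+1)\ge(\ln N)^{-1+\delta/2}.
\]
So the second bound applies with $y=\beta x$. As $L$ is arbitrary, \eqref{absorb} follows.

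Next, on $\Omega_N$ we have $\|Y-B-h\|\le(1+3\beta)x$, unless one of these events occurs:
\begin{itemize}
\item[(E1)] $\tau_0>x$;
\item[(E2)] $\tau_0>3x/4$ and $\cJ\ne\emptyset$;
\item[(E3)] $|z_j|>x$ for some $j$ with $s_j<\delta$;
\item[(E4)] $|z_j|>(1-\delta)\psi(s_j)$ for some $j$ with $\delta\le s_j\le1-\zeta+\delta$.
\end{itemize}
Indeed, suppose that none occurs. By \eqref{dec2}, it is enough to check that $\|Y^0+J-h\|\le(1+\beta)x$. If $\cJ=\emptyset$, or if $\cJ=\{j\}$ with $|z_j|\le x/4$, then $h=0$ and $\|Y^0+J\|\le x$. Otherwise $\cJ=\{j\}$ and $\|Y^0\|\le\beta x$, and there are three cases.
\begin{itemize}
\item If $|z_j|\le x$, then $h=0$ and $\|J\|\le x$.
\item If $h\ne0$, then $h$ has reached its final value at time $t_j$, by \eqref{start}. Hence $\|J-h\|\le\max\{|z_j|-x,x\}=x$.
\item If $|z_j|>x$ and $h=0$, then $s_j>1-\zeta+\delta$, because (E3) and (E4) fail. Hence $\|J\|\le(N-t_j)_+\le x$ for large $N$.
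\end{itemize}

The probability of (E1) is $G(x)$. That of (E2) is at most $CG(x)^{3/4}\ve\beta^{-8}\le CF(x)\ve^{3/4}\beta^{-8}=o(F(x))$. That of (E3) is at most $C\delta\ve$. By Lemma \ref{lemma:cycle}(a), and a comparison of the sum over $j$ with the integral of the monotone function $\psi^{-2}$, the probability of (E4) is at most $(1+C\delta+o(1))\Lambda_N(x)$. Together with \eqref{absorb}, this gives, uniformly over closed sets $A$,
\[
\Pro[Y\in A]\le\Pro[B\in A^{(1+4\beta)x}]+(1+C\delta+o(1))F(x).
\]
Strassen's theorem \cite{St} states that $\rho_N(y)=\sup_A\{\Pro[Y\in A]-\Pro[B\in A^y]\}$, the supremum being over closed sets. Since $\delta$ is arbitrary, $\rho_N((1+4\beta)x)\le(1+o(1))F(x)$. We apply this to the sequence $(1-5\beta)x$ and use \eqref{stable}. The result is $\rho_N(x)\le(1+o(1))F(x)$.

\emph{Step 3: the lower bound.} Let $\mathcal R$ be the set of paths $f$ on $[0,N]$ such that $f(0)=0$, $\omega_f(4x)\le\beta x$ and
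\begin{equation}\label{envelope}
|f(t)|\le(1+\delta)\ell_N\sqrt{t/N}+\delta x,\qquad\delta N/2\le t\le N .
\end{equation}
The law of $Z=\sup_{\delta N/2\le t\le N}|W(t)|/(\sigma\sqrt{t\ln N})$ does not depend on $N$, and $Z$ is a finite supremum of standard normal variables. By Gaussian concentration, $\Pro[Z>a]\le C_\delta e^{-a^2/(2+2\delta)}$. If $W$ violates \eqref{envelope}, then $Z>(1+\delta)\sqrt{2\ln\ln N}+\delta\bar x/\sigma$. This has probability at most $C_\delta(\ln N)^{-1-\delta}e^{-c_\delta\bar x^2}=o(\ve)$. With \eqref{modulus}, we get $\Pro[W\notin\mathcal R]=o(\ve)$, and so
\begin{equation}\label{low}
\rho_N(x)\ge\Pro[\operatorname{dist}(Y,\mathcal R)>x]-o(\ve).
\end{equation}
The probability on the right depends only on the law of $Y$. We estimate it on the space of Step 1. We show that, on $\Omega_N$, each of the following events forces $\operatorname{dist}(Y,\mathcal R)>x$:
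\begin{itemize}
\item[(E5)] $\tau_0>(1+2\beta)x$;
\item[(E6)] $|z_j|>(1+5\delta)\psi(s_j)$ for some $j$ with $\delta\le s_j\le1-\zeta-6\delta$.
\end{itemize}

Let $f\in\mathcal R$. Under (E5), at the time $t=(1+2\beta)x\le N$ we have $|Y(t)|\ge t-\beta x/8$ and $|f(t)|\le\beta x$, as required.

Under (E6), let $t'$ be the time at which the main flight has covered the distance $(1+5\delta)\psi(s_j)$. Then
\[
t'-t_j\le(1+5\delta)\psi(s_j)+\beta x\le4x .
\]
Since $\psi(s_j)\le x+\ell_N=\zeta N+o(N)$, \eqref{start} shows that $\delta N/2\le t'\le N$. If $\psi(s_j)=2x$, we compare the increments of $Y$ and $f$ over $[t_j,t']$, and find $\|Y-f\|\ge(1+5\delta-\beta/2)x$. Otherwise $\psi(s_j)=x+\ell_N\sqrt{s_j}$. In that case \eqref{dec2} and (ii) give
\[
|Y(t')|\ge(1+5\delta)\psi(s_j)-3\beta x-\delta^2\ell_N\ge(1+4\delta)(x+\ell_N\sqrt{s_j}).
\]
On the other hand, $t'/N\le(1+\delta)s_j+4x/N$ and $\ell_N\sqrt{x/N}=o(x)$. So \eqref{envelope} yields
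\[
|f(t')|\le(1+2\delta)\ell_N\sqrt{s_j}+2\delta x,
\]
and $\|Y-f\|\ge(1+2\delta)x$.

By (ii), the events (E5) and (E6) are disjoint on $\Omega_N$. The event (E6) is a union of independent events whose probabilities add up to $O(\ve)$. By Lemma \ref{lemma:cycle}(a), its probability is at least $(1-C\delta-o(1))\Lambda_N(x)$. Thus \eqref{low} gives
\[
\rho_N(x)\ge G((1+2\beta)x)+(1-C\delta-o(1))\Lambda_N(x).
\]
We conclude by \eqref{stable}, letting $\delta\to0$.\qed

\subsection{Proof of Corollary \ref{cor}}

By Strassen's theorem, $d_P(Y_N,\bar W_\sigma)=\inf\{a:\rho_N(a\sqrt{N\ln N})\le a\}$. For $a=y(\ln N)^{-1/3}$ with $y$ fixed, Theorem \ref{theo:main} gives $\rho_N(a\sqrt{N\ln N})\sim\kappa a/(4y^3)$. This proves \eqref{dP}.

The limit law of $M_N/\sqrt N$ has $q$-th moment $\kappa^{q/2}\Gamma(1-q/2)$. So \eqref{Wq} follows from Theorem \ref{theo:half}, using Fatou's lemma for the lower bound and \eqref{tailM} for the upper bound.

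For \eqref{W2}, let $I_N=[\sqrt N\ln N,N(\ln N)^{-1/4}]$. In any coupling, and for any $\delta\in(0,1/2)$,
\[
\rho_N(x)\le\Pro[\|Y-W\|>x]\le\rho_N((1-2\delta)x)+2\Pro[\|W\|>\delta x].
\]
The second inequality is obtained by comparing both sides with $\Pro[\|Y\|>(1-\delta)x]$. Uniformly on $I_N$, we have $\rho_N(x)\sim\kappa N/x^2$, and the Gaussian tail is $o(N/x^2)$. Hence, uniformly over all couplings,
\[
\int_{I_N}2x\,\Pro[\|Y-W\|>x]\,dx\sim\kappa N\ln N .
\]
This gives the lower bound. For the couplings of Theorem \ref{theo:half}, $\E\|Y-W\|^{3/2}\le CN^{3/4}$, so the integral to the left of $I_N$ is $O(N\sqrt{\ln N})$. By monotonicity, the same bound holds between the right endpoint of $I_N$ and $2N$. Beyond $2N$ only a Gaussian tail remains, since $\|Y\|\le N$. Thus $\cW_2^2\to\kappa$.

Finally $\rho_N(N/2)\ge c/N$, whence $\cW_q^q\ge cN^{q/2-1}(\ln N)^{-q/2}$. This diverges for $q>2$.\qed

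\subsection{Proof of Theorem \ref{theo:pde}}

Let $\cL$ be the collision operator on the right of \eqref{Be}. For $p\in\R^2$, put
\[
\cL_p=\cL-ip\cdot v,\qquad\lambda(p)=\int_{\Tt}\frac{\Phi\,(p\cdot v)^2}{\Phi^2+(p\cdot v)^2}\,dk .
\]
The function $\lambda$ increases along rays, and its definition gives
\begin{equation}\label{lam0}
c\min\{|p|^2,1\}\le\lambda(p)\le|p|/2 .
\end{equation}

\begin{proposition}\label{prop:semi}
For $|p|\le1/2$,
\begin{equation}\label{lam}
\lambda(p)=\sigma^2|p|^2\ln(1/|p|)+O(|p|^2).
\end{equation}
For all $p\in\R^2$, $t\ge1$ and $f_0\in L^2(\{1,2\}\times\Tt)$,
\begin{equation}\label{semi}
\big\|e^{t\cL_p}f_0-e^{-t(\Phi+ip\cdot v)}f_0-e^{-t\lambda(p)}\langle f_0\rangle\big\|_2\le Ct^{-1/20}\|f_0\|_2 .
\end{equation}
\end{proposition}

The Fourier transform of $u^N(t)$ in $r$ is $e^{Nt\cL_{p_N}}\hat u_0(p)$, where $p_N=p/\sqrt{N\ln N}$. Let $Q=\sigma^2t|p|^2/2$. By \eqref{semi} and Plancherel's theorem, \eqref{expansion} reduces to
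\begin{equation}\label{mult}
\sup_{p\in\R^2}\Big|e^{-Nt\lambda(p_N)}-\Big(1-\frac{\ln\ln N}{\ln N}\,Q\Big)e^{-Q}\Big|\le\frac C{\ln N}.
\end{equation}
For $|p|\le\ln N$, \eqref{lam} gives $Nt\lambda(p_N)=Q+Q'$, where
\[
Q'=\frac Q{\ln N}\Big(\ln\ln N+O\big(1+\big|\ln|p|\big|\big)\Big).
\]
In this range $|Q'|\le1+Q/2$ for large $N$. Hence $|e^{-Q-Q'}-(1-Q')e^{-Q}|\le CQ'^2e^{-Q/2}$, which is $O((\ln\ln N/\ln N)^2)$. Since $Q(1+|\ln|p||)e^{-Q}$ is bounded, \eqref{mult} holds there. For $|p|\ge\ln N$, both terms in \eqref{mult} are $O(1/N)$, because $\lambda$ increases along rays.

Strong convergence follows, as $\|u^N_{\rm free}(t)\|_2=\|e^{-Nt\Phi}u_0\|_2\to0$ by dominated convergence.\qed

\section{Details}\label{sec:det}

We begin with a single flight. Under $\Pro_\nu$, let $X$ have law $\nu$, let $e$ be an independent exponential variable of mean one, and put $\tau=e/\Phi(X)$ and $v=v(X)$. Clearly $\E_\nu\tau=1/8$. The change of variables $y_\al=\sqrt8\sin(\pi k_\al)$ shows that, under $dk$, the function $\Phi=|y|^2$ has density $\kappa+O(a)$ at $a\in(0,1]$. In particular $\{\Phi\le a\}$ has measure at most $Ca$. For $b\ge2$ we obtain
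\begin{equation}\label{one1}
\Pro_\nu[\tau>b]=\frac18\int\Phi e^{-b\Phi}dk=\frac\kappa{8b^2}+O(b^{-3}),\qquad
\E_\nu[e;\tau>b]=O(b^{-2}).
\end{equation}
Integrating the tail, we get $\E_\nu[\tau^2;\tau\le b]=\frac\kappa4\ln b+O(1)$. By \eqref{speed}, $\E_\nu[\tau^2(1-|v|^2)]<\infty$. The symmetries of the square then give
\begin{equation}\label{one2}
\E_\nu[\tau^2\,v\otimes v;\tau\le b]=\Big(\frac\kappa8\ln b+O(1)\Big)I,\qquad\E_\nu[\tau^3;\tau\le b]\le Cb .
\end{equation}

\subsection{Proof of Lemma \ref{lemma:cycle}}

All sums below run over the flights of one cycle. The invariant law of the labels is uniform, so each label occurs on average once per cycle. Since $\nu_1+\nu_2=2\nu$, for $f\ge0$ we have
\begin{equation}\label{occ1}
\E\sum_if(X_i,e_i)=2\,\E_\nu f .
\end{equation}
Given the past up to any flight, the expected number of later flights in the cycle is bounded by a constant, and each of them is drawn from a law $\nu_\al\le2\nu$. By successive conditioning, for $f_1,\dots,f_m\ge0$,
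\begin{equation}\label{occ2}
\E\sum_{i_1<\dots<i_m}\ \prod_{l=1}^mf_l(X_{i_l},e_{i_l})\le C^m\prod_{l=1}^m\E_\nu f_l .
\end{equation}
Formula \eqref{occ1} gives $\E D=1/4$. By \eqref{speed},
\[
D'\,\one_{\{\tau^*>b\}}\le\sum_i\one_{\{\tau_i>b\}}\Big(\frac{e_i}8+\sum_{l\ne i}\tau_l\Big),
\]
so (b) follows from \eqref{one1} and \eqref{occ2}.

The Bonferroni inequalities give $\Pro[\tau^*>b]=2\Pro_\nu[\tau>b]+O(b^{-4})$. Moreover $|z|\le\tau^*\le|z|+D'$, and therefore
\[
\Pro[\tau^*>b+\sqrt b]-\Pro[D'>\sqrt b,\ \tau^*>b]\le\Pro[|z|>b]\le\Pro[\tau^*>b].
\]
In view of (b), this proves (a).

For the first bound in (c), expand $(\sum_i\tau_i\one_{\{\tau_i\le b\}})^3$ and apply \eqref{occ2}. The terms are $O(b)$, $O(\ln b)$ and $O(1)$. The second bound follows from the first, from (a) and from Markov's inequality.

The sign of each $X_i$ can be reversed without changing the law or the durations. Hence the mean in (d) vanishes, and so do the cross terms in the second moment. What remains is $\E[\sum_i\tau_i^2v(X_i)\otimes v(X_i);\tau^*\le b]$. By \eqref{occ2}, replacing the condition $\tau^*\le b$ by $\tau_i\le b$ in the $i$-th term costs $O(b^{-2}\ln b)$ in total. Now (d) follows from \eqref{occ1} and \eqref{one2}.\qed

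\subsection{Proof of Proposition \ref{prop:dec}}

We use the following case of the theorem of G\"otze and Zaitsev \cite{GZ}; see also \cite[Theorem 2]{GZ2}.

\smallskip
\emph{Let $\xi$ be a centered vector in $\R^2$ with $\E|\xi|^3<\infty$, whose covariance $\Sigma$ has eigenvalues $\sigma_1^2\ge\sigma_2^2>0$. For each $n$, one can construct on one probability space i.i.d.\ copies $\xi_1,\dots,\xi_n$ of $\xi$ and i.i.d.\ standard normal vectors $g_1,\dots,g_n$ such that, with an absolute constant $C$,}
\begin{equation}\label{GZ}
\E\max_{j\le n}\Big|\sum_{i\le j}(\xi_i-\Sigma^{1/2}g_i)\Big|^3\le C(\sigma_1/\sigma_2)^3\,n\,\E|\xi|^3 .
\end{equation}

Work conditionally on $(X_0,e_0,A_1)$. Take three independent i.i.d.\ sequences: cycles conditioned on $\tau^*\le b$, cycles conditioned on $\tau^*>b$, and Bernoulli marks of parameter $\Pro[\tau^*>b]$. The $j$-th cycle of $Y$ is the $j$-th term of the second sequence if the $j$-th mark is one, and of the first sequence otherwise. This gives $Y$ the correct law. Let $\xi_j^<$ and $D_j^<$ be the displacements and durations in the first sequence.

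We apply \eqref{GZ} to the $\xi_j^<$, independently of the other two sequences. By Lemma \ref{lemma:cycle}, they are centered, $\E(D_1^<)^3\le Cb$, and both eigenvalues of $\Sigma$ are $\frac\kappa4\ln b+O(1)$. So the right side of \eqref{GZ} is at most $CNb$.

Let $\varsigma^2=\frac14\sigma^2\ln N=\frac\kappa4\ln\sqrt N$. Put $B(j/4)=\varsigma\sum_{i\le j}g_i$ for $j\le n$, and complete $B$ to a Brownian motion with independent randomness. Its conditional law does not depend on $(X_0,e_0,A_1)$, so $B$ has the stated independence. With $y=b/\sqrt N\ge1/\ln N$, the norm of $\Sigma^{1/2}-\varsigma I$ is at most $C(1+|\ln y|)/\sqrt{\ln N}$. By Doob's inequality,
\[
\E\max_{j\le n}\Big|(\Sigma^{1/2}-\varsigma I)\sum_{i\le j}g_i\Big|^3\le CN^{3/2}\frac{(1+|\ln y|)^3}{(\ln N)^{3/2}}\le CN^{3/2}y=CNb .
\]
Define
\[
U=\max_{j\le n}\Big|\sum_{i\le j}\xi_i^<-B(j/4)\Big|+\max_{j\le n}D_j^<+\sum_{j\in\cJ}D_j^< .
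\]
We have just bounded the third moment of the first term. That of the second is at most $n\E(D_1^<)^3\le CNb$. That of the last is at most $\E|\cJ|^3\,\E(D_1^<)^3\le C(\ln N)^6b$. Thus $\E U^3\le CNb$.

Let $t\in[T_{j-1},T_j]$ with $j\le n$. The vector $Y(t)-Y^0(t)-J(t)$ is the sum of three parts: the $\xi_i^<$ with $i<j$ and $i\notin\cJ$; possibly a portion of one short cycle; and displacements made in long cycles outside their main flights. The last part is bounded by $U'$. Hence this vector is within $U+U'$ of $B((j-1)/4)$. Since $|t-(j-1)/4|\le\tau_0+V+1$, the bound \eqref{dec} holds at time $t$. For $t\le\tau_0$ it holds because $Y(t)=Y^0(t)$ and $J(t)=0$.\qed

\subsection{Proof of Lemma \ref{lemma:gauss}}

(a) With respect to the standard normal law, $g+\epsilon a$ has density $f(y)=e^{-a^2/2}\cosh(ay)$. By Jensen's inequality, its relative entropy is at most
\[
\ln\int f^2\varphi\,dy=\ln\cosh(a^2)\le a^4/2 .
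\]
Talagrand's inequality \cite{Ta} states that the squared $\cW_2$ distance to the standard normal law is at most twice the relative entropy. On the line this distance is attained by the increasing rearrangement, which we take as $g'$.

(b) Write $\Pro[B\in A]=\cN(a)$, with $a\in[-\infty,\infty]$. For a deterministic path $h$, the Cameron--Martin formula and the Neyman--Pearson lemma give the shift inequality $\Pro[B+h\in A]\le\cN(a+|h|_{\mathcal H})$; see \cite{KL}. So, for our random path,
\begin{equation}\label{shift}
\Pro[B+h\in A]\le\cN(a)+\vartheta\,[\cN(a+H)-\cN(a)].
\end{equation}
The bracket is at most $H$, which proves the first bound. If $a\notin[-H-L,L]$, the bracket is at most $\cN(-L)$, and the second bound follows.

Let now $a\in[-H-L,L]$ and $\gamma=\min\{1,y/(\sigma\sqrt{N\ln N})\}$. The Gaussian isoperimetric inequality \cite{Bo} states that the sum of a set of measure $\cN(a)$ and of the ball of radius $\gamma$ in $\mathcal H$ has measure at least $\cN(a+\gamma)$. The elements of this ball have uniform norm at most $y$ on $[0,N]$. Therefore
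\[
\Pro[B\in A^y]\ge\cN(a+\gamma)\ge\cN(a)+\gamma\,\varphi(H+L+1)\ge\cN(a)+\vartheta,
\]
and we conclude by \eqref{shift}.\qed

\subsection{Proof of Proposition \ref{prop:semi}}

Since $\E\cos(ae)=(1+a^2)^{-1}$, we have $\lambda(p)=8\,\E_\nu[1-\cos(\tau\,p\cdot v)]$. By \eqref{one1}, the event $\{\tau>1/|p|\}$ contributes $O(|p|^2)$. On its complement we use $1-\cos y=y^2/2+O(|y|^3)$ and \eqref{one2}. This proves \eqref{lam}.

For \eqref{semi}, we may assume that $\|f_0\|_2=1$ and that $t$ is large. For functions on $\{1,2\}\times\Tt$, write $\nu[f]=\frac18\langle\Phi f\rangle$ and $Pf(\al,k)=\int P(k,dk')f(3-\al,k')$. Then $\cL=\Phi(P-1)$ and $|Pf|\le2\nu[|f|]$ up to an absolute factor; that is, $|Pf|\le C\nu[|f|]$. Put
\[
f(s)=e^{s\cL_p}f_0,\qquad a(s)=\nu[f(s)],\qquad d(s)^2=\nu\big[|f(s)-a(s)|^2\big].
\]
The operator $P$ is a self-adjoint contraction of finite rank on $L^2(\nu)$. It fixes only the constants, because $R>0$ almost everywhere. Hence, as in \cite[Section 4.4]{Ba}, $\frac{d}{ds}\|f\|_2^2=2\operatorname{Re}\langle\bar f\cL f\rangle\le-c\,d^2$. Thus $e^{s\cL_p}$ is a contraction, and
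\begin{equation}\label{diss}
|a|+d\le C,\qquad\int_0^\infty d(s)^2\,ds\le C .
\end{equation}

Let $f^0(s)=e^{-s(\Phi+ip\cdot v)}f_0$ and $f^1=f-f^0$. Duhamel's formula
\[
f^1(s)=\int_0^s\Phi\,e^{-(s-s')(\Phi+ip\cdot v)}Pf(s')\,ds'
\]
shows that $|f^1|\le C$ pointwise. Moreover
\begin{equation}\label{source}
\partial_sf^1=\cL_pf^1+\Phi Pf^0,\qquad\|\Phi Pf^0(s)\|_2\le C\|\Phi e^{-s\Phi}\|_2\le Cs^{-3/2}.
\end{equation}
Set $\delta=t^{-1/10}$. Treating $\{\Phi\le\delta\}$ and $\{\Phi>\delta\}$ separately, we get
\begin{align}
\langle|f(s)-a(s)|\rangle&\le C\big(\delta^{1/2}+\delta^{-1/2}d(s)\big),\label{L1}\\
\|f^1(s)-a(s)\|_2&\le C\big(\delta^{1/2}+\delta^{-1/2}d(s)\big)+e^{-s\delta}.\label{L2}
\end{align}

\emph{High frequencies: $|p|\ge t^{-1/4}$.} Let $v_p=p\cdot v/|p|$ and $\jmath=\nu[v_pf]$. We have $\nu[v_p]=0$, so $|\jmath|\le d$. Also $\nu[|\cL f|]\le Cd$, and $c_0=\nu[v_p^2]>0$ does not depend on $p$. Consequently
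\[
a'=O\big((1+|p|)d\big),\qquad\jmath'=-ic_0|p|\,a+O\big((1+|p|)d\big),
\]
and
\[
\frac d{ds}\operatorname{Im}(\jmath\,\bar a)=-c_0|p|\,|a|^2+O\big((1+|p|)\,d\,(|a|+d)\big).
\]
We integrate, and use \eqref{diss} and Young's inequality. This gives $\int_0^t|a|^2ds\le C(1+|p|^{-2})\le Ct^{1/2}$. So there is $s\in[t/2,t]$ with $|a(s)|+d(s)\le Ct^{-1/4}$. By \eqref{source} and \eqref{L2},
\[
\|f^1(t)\|_2\le\|f^1(s)\|_2+Ct^{-1/2}\le Ct^{-1/20}.
\]
Since $t\lambda(p)\ge c\sqrt t$ by \eqref{lam0}, we obtain \eqref{semi}.

\emph{Low frequencies: $|p|\le t^{-1/4}$.} Write $\lambda=\lambda(p)$, and note that $\lambda\le|p|\le\delta^2$. Let $\phi_p=\Phi/(\Phi+ip\cdot v)$. Then $|\phi_p|\le1$ and
\[
\|1-\phi_p\|_2^2\le\int\frac{|p|^2}{\Phi^2+|p|^2}\,dk\le C|p|,\qquad\cL_p\phi_p=-\Phi\varrho,\quad\text{where }\varrho=P(1-\phi_p).
\]
The imaginary part of $\phi_p$ is odd in $k$, so it is annihilated by $P$. The real part of $1-\phi_p$ is nonnegative, with $\nu$-mean $\lambda/8$. Hence $0\le\varrho\le C\lambda$ and $\langle\Phi\varrho\rangle=\lambda$.

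The operator $\cL_p$ is symmetric for the bilinear form $\langle fg\rangle$. Therefore $m(s)=\langle f(s)\phi_p\rangle$ satisfies
\[
m'=-\langle f\Phi\varrho\rangle=-\lambda a+O(\lambda d).
\]
By \eqref{L1},
\begin{equation}\label{ma}
|m-a|\le C(\delta^{1/2}+\delta^{-1/2}d),\qquad|m(0)-\langle f_0\rangle|\le C\delta .
\end{equation}
So $|m'+\lambda m|\le C\lambda(\delta^{1/2}+\delta^{-1/2}d)$. Using \eqref{diss} and the Cauchy--Schwarz inequality, we find for all $s\ge0$
\begin{equation}\label{mode}
|m(s)-e^{-\lambda s}\langle f_0\rangle|\le C\delta^{1/2}+C(\lambda/\delta)^{1/2}\le C\delta^{1/2}.
\end{equation}

By \eqref{diss}, there is $s_0\in[t-t^{1/5},t]$ with $d(s_0)\le C\delta$. Let $g(s)=f^1(s)-e^{-\lambda s}\langle f_0\rangle$. Estimates \eqref{L2}, \eqref{ma} and \eqref{mode} give $\|g(s_0)\|_2\le C\delta^{1/2}$. Finally,
\[
\partial_sg=\cL_pg+\Phi Pf^0+(\lambda-ip\cdot v)\,e^{-\lambda s}\langle f_0\rangle .
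\]
Since the semigroup is a contraction,
\[
\|g(t)\|_2\le C\delta^{1/2}+Ct^{1/5}\big(t^{-3/2}+t^{-1/4}\big)\le Ct^{-1/20},
\]
which is \eqref{semi}.\qed

\end{document}
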